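\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{Conway spheres and the HOMFLY polynomial of positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito showed that the top diagonal of the HOMFLY polynomial of a positive braid link records its number of prime factors, and he gave an inequality for the first undetermined coefficient on the next diagonal. We determine the whole of that diagonal in terms of two counts of essential Conway spheres. We also find all values of these counts, both for prime links and for prime knots. This gives the optimal form of Ito's inequality and answers a question of Stoimenow on the Jones polynomial.
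\end{abstract}

\maketitle

\section{Introduction}

A \emph{positive braid link} is the closure of a braid word in which no inverse generator occurs. The polynomial invariants of such a link detect the spheres that meet it in two points, in the sense that they count its prime factors. In this paper we show that the next coefficients count spheres that meet it in four points.

Let $P_K(v,z)$ be the HOMFLY polynomial, with $v^{-1}P_{K_+}-vP_{K_-}=zP_{K_0}$ and $P_{\sf Unknot}=1$. Prime links are understood to be non-trivial and non-split. We write
\begin{itemize}
\item $\#K$, $s(K)$, $p=p(K)$ for the numbers of components, split factors and prime factors;
\item $\chi(K)$ for the largest Euler characteristic of a Seifert surface;
\item $m=s(K)-\chi(K)$ and $d=(\#K-\chi(K))/2$.
\end{itemize}
For a knot of genus $g$ we have $m=2g$ and $d=g$. Ito \cite{It} introduced the normalization
\[ (1-v^2)^{1-s(K)}v^{\chi(K)-1}z^{\#K-1}P_K(v,z)=\sum_{i,j}h_{i,j}\,(-v^2)^iz^{2j}. \]
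His main theorem states that, for a positive braid link, the $h_{i,j}$ are non-negative, vanish unless $i,j\ge0$ and $i+j\le d$, and satisfy
\begin{gather}
\sum_i h_{i,d-i}w^i=(1+w)^p,\qquad h_{0,d-1}=m,\qquad h_{0,d-2}=\tfrac{(m-1)(m-2)}{2}+p-1,\label{eq:top}\\
h_{0,d-3}=\tfrac{(m-1)(m-2)(m-6)}{6}+h_{1,d-2}-2(p-1),\label{eq:f}\\
(m-2)p\le h_{1,d-2}\le (m-2)p+m.\label{eq:ito}
\end{gather}
Thus $h_{1,d-2}$ is the first coefficient left undetermined.

A \emph{Conway sphere} is a sphere $S$ meeting $K$ transversely in four points. It is \emph{essential} if $S\setminus K$ is incompressible in $S^3\setminus K$. Isotopies of surfaces are kept transverse to $K$.

\begin{definition}
Let $K$ be a prime link.
\begin{itemize}
\item $q(K)$ is the largest number of disjoint, pairwise non-isotopic essential Conway spheres that bound nested balls.
\item A \emph{cross} is an unordered pair of isotopy classes of essential Conway spheres which have no disjoint representatives, but have representatives meeting transversely in one circle $\delta\subset S^3\setminus K$ with $\lk(\delta,K)=0$. The number of crosses is $c(K)$.
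\end{itemize}
For a general link, $q=q(K)$ and $c=c(K)$ are the sums over its prime factors. We let $p_H$ be the number of factors that are Hopf links, and $p_T$ the number that are torus links $T_{2,k}$ with $k\ge3$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $K$ be a positive braid link. Then
\[
\sum_i h_{i,d-1-i}w^i=(1+w)^{p-1}\Bigl(m+(m-p-p_T+q+c)w+(p-p_T-p_H+q+2c)w^2+cw^3\Bigr).
\]
In particular,
\begin{align*}
h_{1,d-2}&=(m-1)p-p_T+q+c,\\
h_{0,d-3}&=\tfrac{(m-1)(m-2)(m-6)}{6}+(m-3)p+2-p_T+q+c.
\end{align*}
\end{theorem}

Both $q$ and $c$ can be read from a positive braid word (Theorem \ref{thm:diagram}). This lets us find their exact range.

\begin{theorem}\label{thm:range}
A prime positive braid link other than the links $T_{2,k}$ satisfies
\[ 2c\le q+1,\qquad m\ge 2q-c+4,\qquad d\ge q+3. \]
Conversely, every triple $(m,q,c)$ of non-negative integers satisfying the first two inequalities is realized by such a link. It is realized by a knot if and only if, in addition, $m$ is even and $m\ge2q+6$.
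\end{theorem}

Together the two theorems list all polynomials that occur as the second diagonal. For knots, \eqref{eq:ito} takes the following optimal form.

\begin{corollary}\label{cor:knot}
A positive braid knot of genus $g$ with $p\ge1$ prime factors satisfies
\[ (2g-2)p\le h_{1,g-2}\le(2g-2)p+\max\Bigl\{0,\Bigl\lfloor\tfrac{3(g-p-1)}{2}\Bigr\rfloor\Bigr\}. \]
For all $g\ge p\ge1$, every integer in this interval occurs.
\end{corollary}

For a prime knot with $g\ge2$ the upper bound is $\lfloor 7g/2\rfloor-5$, whereas \eqref{eq:ito} gives $4g-2$.

Stoimenow \cite{St} proved that the Jones polynomial of a non-split positive braid link has the form
\[ (-1)^{\#K-1}t^{-m/2}V_K(t)=1+pt^2+k(K)t^3+\cdots,\qquad -p\le k(K)\le\tfrac32(m-p). \]
He asked whether $k(K)=-p$ holds only for connected sums of links $T_{2,k}$ \cite[Question 1]{St}. Substituting $v=t$, $z=t^{1/2}-t^{-1/2}$ and using \eqref{eq:top} and \eqref{eq:f} gives $k(K)=h_{1,d-2}-(m-1)p$, as in \cite{It}. So the answer is affirmative.

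\begin{corollary}
We have $k(K)=q+c-p_T$. In particular, $k(K)=-p$ if and only if every prime factor of $K$ is a $T_{2,k}$ with $k\ge3$.
\end{corollary}

\begin{remark*}
Since \cite{It}, the number $p$ has also been recovered from knot Floer homology, Khovanov homology and the $\mathfrak{sl}_3$ polynomial \cite{CH,Ch,HK}. Those results concern decomposing spheres rather than Conway spheres.

Our skein induction is that of van Buskirk, Stoimenow and Ito \cite{vB,St,It}, and our extremal examples are variants of candidates suggested in \cite{St}. The topological part uses Menasco's standard position \cite{Me}, Ozawa's idea of finding a cycle of saddles and computing its linking number \cite{Oz}, and an exchange argument modelled on Kneser's proof of the prime decomposition of $3$-manifolds. The hollow pieces below come from \cite{BS}.
\end{remark*}

\section{Proof}

\subsection{Positive braid diagrams}

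Let $D$ be a closed positive $n$-braid diagram of $K$ on a sphere $\Pi$, with $n\ge2$. We draw the strands upward, so that each overstrand runs from southwest to northeast. Each crossing has a north, a south, an east and a west region. The Seifert circles divide $\Pi$ into \emph{columns} $0,\dots,n$, numbered from the left.

Suppose that each $\sigma_i$ occurs $n_i\ge1$ times. For $1\le i\le n-1$, column $i$ consists of $n_i$ crossings and $n_i$ regions, alternating cyclically. Let $L_i$ be the set of these regions that touch a crossing $\sigma_{i-1}$, and $R_i$ the set of those that touch a crossing $\sigma_{i+1}$. Then $L_1=R_{n-1}=\emptyset$. Put $r_i=|R_i|=|L_{i+1}|$ for $1\le i\le n-2$.

The link $K$ is fibered, with the canonical Seifert surface as fiber, so $m=\sum(n_i-1)$. The diagram is a connected sum wherever $r_i=1$. We call $D$ \emph{prime} if all $n_i$ and $r_i$ are at least $2$. In that case two regions share at most one edge, and $K$ is prime by Cromwell's theorem \cite{Cr}. Hence in general
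\begin{equation}\label{eq:p}
p(K)=1+\#\{i: r_i=1\}-\#\{i: n_i=1\}.
\end{equation}

\begin{definition}
Let $D$ be prime with $n\ge3$. Columns $1$ and $n-1$ are the \emph{end} columns, and columns $2,\dots,n-2$ are \emph{inner}.
\begin{itemize}
\item A crossing of column $i$ is \emph{short} if the set consisting of its north and south regions equals $L_i$ or $R_i$.
\item A \emph{splitting} of an inner column $i$ is a partition $(U,V)$ of its crossings into two non-empty cyclic intervals, such that no region of $R_i$ lies inside $U$ and no region of $L_i$ lies inside $V$. The two regions separating $U$ from $V$ lie inside neither.
\item Column $i$ is \emph{double} if $L_i=R_i$ has two elements and the column has no short crossing.
\end{itemize}
For an end column let $\e_i=-1$ if it has a short crossing, and $\e_i=0$ otherwise. For an inner column let $\e_i=1-\#\{\text{short crossings of column }i\}$ if it has a splitting, and $\e_i=0$ otherwise. Put
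\[ q(D)=\#\{i:r_i=2\}+\sum_{i=1}^{n-1}\e_i,\qquad c(D)=\#\{\text{double columns}\}. \]
\end{definition}

An inner column has a short crossing exactly when it has a splitting with $|U|=1$ or $|V|=1$. A column has at most two short crossings, so $\e_i\in\{-1,0,1\}$. If $\e_i=-1$, then $|L_i|,|R_i|\le2$. A double column has $\e_i=1$.

Write $[\,\cdot\,]$ for the indicator of a condition, and set $\omega_i=2\e_i+[\,|L_i|\le2\,]+[\,|R_i|\le2\,]$. Then
\begin{equation}\label{eq:weights}
2(q(D)+1)=\sum_i\omega_i,\qquad \omega_i\ge0,\qquad \omega_i=4\text{ for a double column}.
\end{equation}
A column with $\e_i=-1$ has $\omega_i=0$. The first column with $\e_i\ge0$, if there is one, has $|L_i|\le2$ and so $\omega_i>0$. Thus $q(D)\ge-1$, with equality if and only if all $\e_i=-1$.

\begin{theorem}\label{thm:diagram}
Let $D$ be a prime positive braid diagram of $K$ with $n\ge3$. If $q(D)=-1$, then $K=T_{2,m+1}$. Otherwise $K$ is not a two-bridge link, $q(K)=q(D)$ and $c(K)=c(D)$.
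\end{theorem}

We first deduce Theorem \ref{thm:main} from this.

\subsection{Proof of Theorem \ref{thm:main}}

Put $H_K=\sum_ih_{i,d-1-i}w^i$ and $x=1+w$. Under split union and connected sum, the normalized polynomial is multiplicative and $m,d$ are additive. By \eqref{eq:top}, $H_K/x^{p}$ is therefore additive, and we may assume that $K$ is prime. We must show that $H_K=1$ for the Hopf link, and that otherwise
\begin{equation}\label{eq:prime}
H_K=2+(m-3-q)x+(q+1-c)x^2+cx^3,
\end{equation}
where $(q,c)$ is to be read as $(-1,0)$ when $K=T_{2,k}$. (The true values for $T_{2,k}$ are $q=c=0$, since its double branched cover is a lens space.) By Theorem \ref{thm:diagram}, the pair in \eqref{eq:prime} equals $(q(D),c(D))$ for every prime diagram $D$ with $n\ge3$.

For a non-split positive braid link we have
\begin{equation}\label{eq:expand}
P_K=(vz)^m\sum_{i,j\ge0}h_{i,d-i-j}\,(-v^2z^{-2})^iz^{-2j}.
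\end{equation}
Suppose that the closures $K,K_0,K_-$ of the positive braids $\sigma_i^2\beta,\sigma_i\beta,\beta$ are non-split. Then the skein relation and \eqref{eq:top} give
\begin{equation}\label{eq:skein}
H_K=H_{K_0}+x^{p(K_-)}.
\end{equation}
Direct calculation gives $H_{T_{2,2}}=1$, and \eqref{eq:skein} then gives $H_{T_{2,k}}=2+(k-3)x$ for $k\ge3$, as required.

For other $K$ we use induction on $m$. By van Buskirk's lemma \cite{vB}, in the form given in \cite{It}, $K$ is the closure of a positive word $\sigma_i^2\beta$ whose number of strands is least among positive representatives. Its diagram $D$ has no $n_j=1$, so it is prime by \eqref{eq:p}, and $n\ge3$.

Let $\rho,\rho'$ be the regions just above and just below $\sigma_i^2$, and let $\nu$ count how many of $L_i,R_i$ equal $\{\rho,\rho'\}$. The bigon of $\sigma_i^2$ belongs to neither $L_i$ nor $R_i$, so $n_i\ge3$ and \eqref{eq:skein} applies. Deleting $\sigma_i^2$ merges $\rho$ and $\rho'$, so \eqref{eq:p} gives $p(K_-)=1+\nu-[\,n_i=3\,]$.

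The diagram $D_0$ of $\sigma_i\beta$ is prime. Passing from $D$ to $D_0$ changes no $r_j$ and no $\e_j$ with $j\ne i$. It also does not affect whether column $i$ has a splitting, which depends only on the cyclic arrangement of $L_i$ and $R_i$. The two crossings of $\sigma_i^2$ are not short, and the crossing that replaces them is short exactly when $\nu\ge1$. If $n_i=3$, the third crossing of the column is short in both diagrams. This leaves five cases.
\[
\begin{array}{l|ccc}
 & q(D)-q(D_0) & c(D)-c(D_0) & p(K_-)\\ \hline
n_i\ge4,\ \nu=0 &0&0&1\\
n_i\ge4,\ \nu=1 &1&0&2\\
n_i\ge4,\ \nu=2 &1&1&3\\
n_i=3,\text{ end column }(\nu=1) &0&0&1\\
n_i=3,\text{ inner column }(\nu=2) &1&0&2
\end{array}
\]
Since $m(K)=m(K_0)+1$, in each case the right side of \eqref{eq:prime} increases by $x^{p(K_-)}$. This agrees with \eqref{eq:skein}. The formula for $h_{0,d-3}$ follows from \eqref{eq:f}. \qed

\subsection{Proof of Theorem \ref{thm:diagram}}\label{sec:diagram}

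A tilde denotes the preimage in the double cover of $S^3$ branched over $K$. We use the following standard facts.
\begin{itemize}
\item[(T1)] The cover of a prime link is irreducible. A Conway sphere is incompressible on one side if and only if its preimage is. A tangle is rational if and only if its cover is a solid torus. The region between two Conway spheres is a product if its cover is $T^2\times I$ \cite{KT1,KT2,Li}.
\item[(T2)] Disjoint isotopic essential Conway spheres are parallel \cite{Wa}.
\item[(T3)] An incompressible torus in an irreducible manifold with toral boundary can be isotoped into a JSJ piece. In a Seifert piece with non-empty boundary it can be made vertical. If an orientable irreducible manifold bounded by one incompressible torus contains essential annuli of two different slopes, it is the twisted $I$-bundle over the Klein bottle, and one of the annuli is non-separating \cite{JS}.
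\end{itemize}
By (T1), a twice-punctured disk properly embedded in one side of an essential Conway sphere is either parallel into the sphere or lifts to an essential annulus.

\step{Step 1: Two-bridge links.}
We show that $K$ is not two-bridge when $q(D)\ge0$. Choose $i$ with $\e_i\ge0$. Then either one of $L_i,R_i$ is non-empty and is not a pair of consecutive regions, or $L_i=R_i$ is such a pair and $n_i\ge3$. So, up to commuting letters, deleting letters from the cyclic word produces one of
\[ (\sigma_i\sigma_{i\pm1})^3,\qquad(\sigma_i^2\sigma_{i\pm1})^2,\qquad \sigma_i\sigma_{i-1}\sigma_{i+1}\sigma_i^2\sigma_{i-1}\sigma_{i+1}. \]
On the strands involved, each of these closes to $T_{3,3}$. Hence the fiber of $K$ contains the fiber of $T_{3,3}$, and the symmetrized Seifert lattice of $K$ contains the root lattice $D_4$.

If $K$ were two-bridge, it would be $T_{2,m+1}$ by \eqref{eq:expand} and Lemma \ref{lem:bridge} of the Appendix, and its lattice would be $A_m$. But a root $e_a-e_b$ of $A_m$ cannot pair non-trivially with three mutually orthogonal roots, because these have disjoint supports. So $A_m$ does not contain $D_4$.

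\step{Step 2: Cuts.}
A \emph{cut} is a set $Z$ of crossings of one of two types:
\begin{itemize}
\item[(I)] all crossings in columns $\le i$, where $r_i=2$;
\item[(II)] all crossings in columns $<i$ together with $U$, where $(U,V)$ is a splitting of column $i$.
\end{itemize}
A circle in $\Pi$ meeting $D$ four times separates $Z$ from the other crossings. For type I it runs through the four regions of $R_i\cup L_{i+1}$. For type II it runs through the two regions separating $U$ from $V$, the common west region of $V$, and the common east region of $U$. Capping it off above and below $\Pi$ gives a Conway sphere $S(Z)$.

Conversely, consider a circle that crosses four edges and passes through four distinct regions. The graph of adjacencies between the regions of columns $i$ and $i+1$ is a cycle of length $2r_i$ with leaves attached, or a star if $i=0$ or $n-1$. So if the circle lies in two columns, it belongs to a cut of type I.

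Otherwise it meets two regions of some column $i$ and one region of each neighboring column. In each of the latter it runs alongside one of the two intervals of crossings that it determines in column $i$. If these are the same interval, as we may assume for an end column, the circle encloses a row of half twists. If they are different, it belongs to a cut of type II.

Pushing a circle over one crossing does not change the isotopy class of its sphere. Given a splitting $(U,V)$, we can in this way shrink $U$ until both regions at its ends lie in $L_i$. Then $V$ is a gap between consecutive elements of $L_i$, and this gap, with its ends included, contains $R_i$. There is only one such gap unless $L_i=R_i$ has two elements, in which case there are two. Also, a splitting with $|U|=1$ or $|V|=1$ is one push away from a cut of type I. We conclude the following.
\begin{itemize}
\item If an inner column has a short crossing, each of its spheres of type II is isotopic to a sphere of type I.
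\item If $\e_i=1$ and column $i$ is not double, its splittings all give isotopic spheres. A double column has exactly two splittings, whose cuts we call \emph{twins}.
\item If $\e_i=-1$ and column $i$ is inner, the two spheres of type I on its two sides are isotopic. If it is an end column, the adjacent sphere of type I cuts off a rational tangle containing that column.
\end{itemize}
In particular, if $q(D)=-1$, then $K$ is a union of two rational tangles, and $K=T_{2,m+1}$ by Lemma \ref{lem:bridge}. From now on $q(D)\ge0$.

The \emph{standard} cuts are all cuts of type I, together with one chosen cut of type II in each column with $\e_i=1$. They are nested, so their spheres can be taken disjoint. The \emph{level} $\lambda(Z)$ of a standard cut is the number of standard cuts contained in $Z$ (including $Z$), minus the number of columns with $\e_i=-1$ contained in $Z$.

The levels lie between $0$ and $q(D)+1$, and each of $1,\dots,q(D)$ occurs. By the list above, cuts of equal level give isotopic spheres, and cuts of level $0$ or $q(D)+1$ give inessential spheres. A standard cut of type II is the only one of its level, and this level lies between $1$ and $q(D)$.

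\step{Step 3: $q(K)\ge q(D)$.}
For $N\ge1$ we \emph{close off} $D$ to the right of a standard cut $Z$ as follows. For type I, delete the columns beyond $i+1$, and replace the crossings $\sigma_{i+1}$ touching the two regions of $R_i$ by $\sigma_{i+1}^N$ and $\sigma_{i+1}$ respectively. For type II, delete the columns beyond $i$, and replace $V$ by $\sigma_i^{N+1}$. In both cases the tangle to the right of $S(Z)$ is replaced by a rational tangle, and the new diagram is prime. Its last column has $\e=-1$ for type I and $\e=0$ for type II.

Closing off to the left is defined symmetrically. Counting cuts and columns, the new diagram $D'$ satisfies
\begin{equation}\label{eq:close}
q(D')+1=\begin{cases}\lambda(Z)&\text{if closed to the right of }Z,\\
q(D)+1-\lambda(Z)&\text{if closed to the left of }Z,\\
\lambda(Z')-\lambda(Z)&\text{if closed to the left of $Z$ and the right of }Z'\supsetneq Z.\end{cases}
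\end{equation}

Let $1\le\lambda(Z)\le q(D)$, and suppose that $S(Z)$ compresses, say in the left tangle. That tangle is then a rational tangle with links $J_1,J_2$ summed into its two strings. Closing off to the right gives prime links $K_N=B_N\#J_1\#J_2$, where $B_N$ is a union of two rational tangles. Since $m(K_N)\to\infty$, some $B_N$ is not the unknot. Then $J_1,J_2$ are trivial and $K_N$ is two-bridge, contrary to \eqref{eq:close} and Step 1. So $S(Z)$ is essential.

If two of these spheres with different levels were parallel, closing off on both sides would give a two-bridge link, which is impossible for the same reason. By (T2), $q(K)\ge q(D)$.

\step{Step 4: $c(K)\ge c(D)$.}
Let $S,S'$ be the spheres of the twins in a double column $i$, given by the splittings $(U,V)$ and $(V,U)$. Either twin can be chosen as standard, so both spheres are essential. Their circles cross once in each region of $L_i$. Hence we may take $S\cap S'$ to be one circle $\delta$ that pierces $\Pi$ in these two regions. They lie in the same column, so $\lk(\delta,K)=0$.

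The spheres cut $S^3$ into four tangles, each bounded by two twice-punctured disks. Close each tangle by joining the two punctures on each disk. The results are $T_{2,|U|}$, $T_{2,|V|}$, and the closed braids formed by the columns $<i$ and by the columns $>i$. None is the unknot, so in none of the tangles are the two disks parallel.

Thus $\widetilde S$ cuts $\widetilde S'$ into two essential annuli. A spanning arc of an essential annulus is not homotopic into the boundary relative to its ends. By the normal form in amalgamated products, a loop on $\widetilde S'$ made of two spanning arcs cannot be homotoped off $\widetilde S$. Therefore $\{S,S'\}$ is a cross. Different double columns have different levels, so they give different crosses.

\step{Step 5: $q(K)\le q(D)$.}
We do not try to isotope an arbitrary Conway sphere to some $S(Z)$. Instead we exchange it for another sphere by surgery along disks of a special kind.

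\begin{definition}
A \emph{belt disk} is a disk $\Delta$ which meets $K$ transversely in two interior points of the same sign, and for which at least one of the following operations yields a non-split positive braid link for every $N\ge0$:
\begin{itemize}
\item[(a)] inserting $N$ positive full twists along $\Delta$;
\item[(b)] adding $N$ zero-framed parallel copies of $\partial\Delta$, oriented to link $K$ positively.
\end{itemize}
\end{definition}

The results of (a) and (b) depend only on the isotopy class of $\partial\Delta$ in $S^3\setminus K$. A \emph{system} is a finite disjoint union of essential Conway spheres.

\begin{claim}\label{claim}
Let $\mathcal F$ be a non-empty set of systems which is closed under isotopy and has the following property.
\begin{itemize}
\item[(E)] Let $\mathcal S\in\mathcal F$, and let $\Delta$ be a belt disk with $\Delta\cap\mathcal S=\partial\Delta$ lying on a sphere $S$ of $\mathcal S$. Then replacing $S$ by a suitable one of the two spheres obtained by surgery along $\Delta$ gives a member of $\mathcal F$.
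\end{itemize}
Then some member of $\mathcal F$ consists of spheres $S(Z)$ of cuts.
\end{claim}

This is proved in Section \ref{sec:claim}.

A system cuts $S^3$ into \emph{pieces}. Call a piece \emph{hollow} if its cover is obtained by gluing manifolds $F\times S^1$ along boundary tori in the pattern of a tree, where each $F$ is a planar surface with at least two boundary circles. A hollow piece has at least two boundary spheres, and if it has exactly two then it is a product, by (T1). A connected union of hollow pieces is hollow. Conversely, an essential Conway sphere in a hollow piece cuts it into two hollow pieces. Indeed, the JSJ pieces of the cover are again of the form $F\times S^1$ with $F$ planar, and the torus can be made vertical in one of them by (T3).

Suppose that $K$ has $k$ nested spheres as in the definition of $q(K)$. Let $\mathcal F$ be the set of systems of $k$ spheres with no hollow piece. It contains the given system, and the spheres of any member are pairwise non-isotopic.

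We check (E). Let $X$ be the piece containing $\Delta$, and $X'$ the piece on the other side of $S$. The surgered spheres $S_1,S_2$ are Conway spheres, since $|\lk(\partial\Delta,K)|=2$. They divide $X$ into $X_1$, $X_2$ and a part $Y$ bounded by $S,S_1,S_2$, where $\widetilde Y=(\text{pair of pants})\times S^1$.

Let $B_j$ be the ball bounded by $S_j$ that does not contain $S$. Its cover is irreducible, because the incompressible torus $\widetilde S$ does not lie in a ball. Hence, if $S_j$ compresses in $B_j$, then $B_j$ is a rational tangle. By Lemma \ref{lem:rational} of the Appendix, $\Delta$ is then parallel into $S$. So the other surgered sphere is parallel to $S$, and (E) holds.

Otherwise both $S_j$ are essential, since $\widetilde Y$ has incompressible boundary. As $X$ is not hollow, one of $X_1,X_2$ is not hollow, say $X_1$. Replace $S$ by $S_1$. The new pieces are $X_1$ and $X'\cup Y\cup X_2$, and the latter is not hollow because $X'$ is not. This proves (E).

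Claim \ref{claim} now gives $k$ disjoint, pairwise non-isotopic essential spheres $S(Z)$. By Step 2, each is isotopic to the sphere of a standard cut of level $1,\dots,q(D)$, or of its twin. By Step 4, two twins cannot both occur. Thus $k\le q(D)$.

\step{Step 6: $c(K)\le c(D)$.}
Let $S,S'$ represent a cross, with $S\cap S'=\delta$. They cannot be isotoped apart. So $\delta$ cuts each into two twice-punctured disks, and neither disk of $S'$ is parallel into $S$. Hence each side of $\widetilde S$ contains a separating essential annulus with boundary $\widetilde\delta$.

Let $\Delta$ be a belt disk with $\Delta\cap S=\partial\Delta$. The curves $\partial\Delta$ and $\delta$ partition the punctures differently, as their linking numbers with $K$ show. So $\widetilde\Delta$ is a separating annulus of a different slope. By (T3) it is inessential, and $\Delta$ is parallel into $S$.

Thus the isotopy class of $S$ satisfies (E), and so does that of $S'$. By Claim \ref{claim} and Step 2, both are isotopic to spheres of standard cuts or their twins. Any two such cuts are nested unless they are twins of each other. So the cross is one of those found in Step 4. \qed

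\subsection{Proof of Claim \ref{claim}}\label{sec:claim}

Join the two strands at each crossing by a vertical \emph{crossing arc}. Each region then spans a polygon whose sides are alternately edges of $K$ and crossing arcs. Choose $\mathcal S\in\mathcal F$, in general position with respect to the polygons, with as few points on crossing arcs as possible. We call these points \emph{vertices}, and the points of $\mathcal S\cap K$ \emph{punctures}.

The polygons meet $\mathcal S$ in a graph $G$. Two arcs of $G$ meet at a puncture. Four meet at a vertex, and they run into the north, west, south and east regions of the crossing. By incompressibility and irreducibility we can remove all circles of $G$ that lie inside a polygon. Moreover:
\begin{itemize}
\item[(N)] No arc of $G$ has its ends on the same side, or on adjacent sides, of a polygon.
\end{itemize}
Indeed, take an outermost such arc. If both ends lie on an edge of $K$, the disk it cuts off yields a compression of $\mathcal S$. Otherwise an isotopy across that disk removes one or two vertices.

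We show that there are no vertices. Suppose that a sphere $S$ of $\mathcal S$ contains one. A \emph{path} is a part of $G$ joining a vertex to a vertex and passing only through punctures. It is \emph{southern} if at both ends it leaves the vertex into the south region. \emph{Northern} paths are defined likewise.

\step{Step 1: A southern path has at least three punctures.}
Let the path start at a crossing $y$, in its south region $\rho$. A region is south of at most one crossing, so by (N) the path contains a puncture. Let the first puncture lie on the edge $e$, leading into the region $\rho'$, and let $y'$ be the crossing at the upper end of $e$. One of $\rho,\rho'$ is south of $y'$. By (N), $y'\ne y$, so it is $\rho'$. Again by (N), the path does not end with its arc in $\rho'$.

Suppose that there are exactly two punctures. The same argument from the other end, together with (N), puts the second one on the other lower edge of $y'$. So the arc in $\rho'$ runs parallel to the crossing arc of $y'$. By (N), any arcs between these two are parallel to them as well. We can therefore push all these sheets of $\mathcal S$ upward past $y'$ without creating vertices.

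The result is again a minimal system with a southern path having two punctures, and its first puncture is one edge closer to $y$ along the side of $\rho$. The argument could now be repeated indefinitely, which is absurd.

\medskip
Rotating the picture through $\pi$ and reversing $K$ exchanges north and south and preserves our hypotheses. So a northern path also has at least three punctures. Since $S$ has only four, we may assume after such a rotation that $S$ contains no southern path.

\step{Step 2: A cycle with four steps.}
Leave each vertex of $S$ southward and follow the path to the next vertex. Iterating this produces a simple cycle in $G\cap S$ that leaves each of its vertices southward and enters it from the north, west or east. Perturb the cycle on $S$ to a simple closed curve $\gamma$ as follows.
\begin{itemize}
\item At a puncture, pass under $K$ when moving to the right, and over $K$ when moving to the left.
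\item At a vertex entered from the west or east, cut the corner into the south region. This passes under the southwest edge or over the southeast edge, respectively.
\item At a vertex entered from the north, go around through either the west or the east region. This crosses two edges.
\end{itemize}
Call each passage across an edge a \emph{step}. In every case a step to the right goes under $K$, and a step to the left goes over $K$. The two kinds are equally numerous, and all edges point upward. Hence the number of steps is $2|\lk(\gamma,K)|$. The sphere $S$ has two punctures of each sign, so this number is at most $4$.

Consider a stretch of $\gamma$ from just after a vertex at a crossing $y$ to just after the next vertex at $y$. It may be all of $\gamma$. It has a positive even number of steps, and the last one crosses a lower edge $e$ of $y$.

Suppose that it has two steps. As $D$ is prime, the first step also crosses $e$. This step is not made at a puncture, by (N). It is not a corner cut, since that would take place at $y$ and would enter the south region instead of leaving it. Nor does it begin a passage from north to south, since then the north and south regions of $y$ would coincide. So the stretch has at least four steps.

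It follows that $\gamma$ has exactly four steps and visits each crossing at most once. In particular its projection to $\Pi$ is a simple closed curve.

\step{Step 3: One of the operations (a), (b) along $\gamma$ gives positive braid links.}
Suppose first that the two steps to the right are cyclically consecutive. If some vertex is entered from the north, we can arrange this by choosing the side of its detour, which does not change the isotopy class of $\gamma$. Then $\gamma$ passes under an edge on the left side and an edge on the right side of one region, and the rest of $\gamma$ is an unknotted overpass. So $\gamma$ is isotopic to a small loop around these two edges, and (a) inserts $\sigma_i^{2N}$ into the closed braid.

Otherwise the steps alternate and no vertex is entered from the north. By (N), consecutive steps cross different edges if at least one of them is made at a puncture. The same holds for two corner cuts, since they cross lower edges of different crossings. Hence the four regions are distinct, and $\gamma$ projects to the circle of a cut of type I.

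This circle winds once around the braid axis, weaving along one Seifert circle. When it is traversed downward, each step enters the region south of the upper end of the edge crossed. A corner cut does just this, so $\gamma$ runs downward. The reverse of $\gamma$ therefore runs upward, passing over $K$ when it moves right and under $K$ when it moves left. It is an additional braid strand with positive crossings only, and so are its parallel copies. Thus (b) gives non-split positive braid links.

\step{Step 4: Removing a vertex.}
Choose a vertex $a$ of the cycle, and undo the perturbation there, so that $\gamma$ passes through $a$. Regard $S^3$ as $\Pi\times\mathbb R$ with two poles added. If $a$ is entered from the north or west, let $\Delta$ be the union of the vertical rays from $\gamma$ to the upper pole. If it is entered from the east, use the lower pole.

By Steps 2 and 3, $\Delta$ is a belt disk. It meets the crossing arcs only in a segment from $a$ to $K$, which lies in $\Delta$. Hence nearby parallel copies of $\Delta$, on either side, miss all crossing arcs.

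Both $\Delta$ and $S$ induce the zero framing on $\gamma$, and they are transverse at $a$. After rotating $\Delta$ about $\gamma$ inside a thin tube, keeping it fixed near $a$, we may assume that a collar of $\partial\Delta$ meets $\mathcal S$ only in $\gamma$. In general position the interior of $\Delta$ then meets $\mathcal S$ in circles.

Let $\Delta'\subset\Delta$ be the disk bounded by an innermost such circle. If $\Delta'$ contains both punctures, it is a belt disk, and (E) applies. If it contains at most one, its boundary also bounds a disk on $\mathcal S$ with the same number of punctures, by incompressibility or by the linking number. Since $K$ is prime, the two disks bound a ball meeting $K$ in at most an unknotted arc. Such a ball contains no essential Conway sphere, so one of the surgered systems is isotopic to $\mathcal S$.

In every case surgery along $\Delta'$ gives a member of $\mathcal F$ with no new vertices and with fewer circles on $\Delta$. By minimality no vertex is lost. So $a$, and with it $\gamma$, remains on the system.

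Repeating this, we reach $\Delta\cap\mathcal S=\gamma$. Now apply (E) to $\Delta$ itself. The surgery creates no vertices and removes $a$, contradicting minimality.

\step{Step 5: Conclusion.}
Thus $\mathcal S$ misses the crossing arcs, and we may identify $G$ with $\mathcal S\cap\Pi$. Each circle of $G$ has a positive even number of punctures. By (N) and the primeness of $D$, this number is not two. So each sphere meets $\Pi$ in a single circle, which for the same reason passes through four distinct regions. The sphere is essential, so the circle does not enclose just a row of half twists. By Step 2 of Section \ref{sec:diagram}, it is the circle of a cut. \qed

\subsection{Proof of Theorem \ref{thm:range} and Corollary \ref{cor:knot}}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Take a prime diagram $D$ of $K$. The inequality $2c\le q+1$ follows from \eqref{eq:weights}.

An end column has $\omega_i\le n_i-2$. Indeed, $\omega_i=1$ forces $n_i\ge3$, and $\omega_i=2$ forces $n_i\ge4$. An inner column has $\omega_i\le n_i-1+[\,\text{column $i$ is double}\,]$. This is clear if $\e_i=-1$. If $\e_i=0$, then $\omega_i\le2$ and $n_i\ge3$. If $\e_i=1$, both parts of a splitting have at least two crossings, so $n_i\ge4$, and $\omega_i=n_i=4$ occurs only for a double column. Summing over the columns gives $2(q+1)\le m-2+c$.

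We prove $d\ge q+3$ by induction on $q$. Theorem \ref{thm:main} gives $h_{2,d-3}=1+q+2c\ne0$, so $d\ge3$. If $q\ge1$, close off $D$ with $N=1$ to the right and, separately, to the left of a standard cut of level $1$. By \eqref{eq:close}, the resulting links $K_1,K_2$ are not two-bridge, and $q(K_1)=0$, $q(K_2)=q-1$.

By construction $m(K_1)+m(K_2)\le m+3$. Also $\#K_1+\#K_2\le\#K+3$, since in each of the three links either one or two components meet the Conway sphere. As $2d=m-1+\#K$, we get $2d(K_1)+2d(K_2)\le2d+5$. Hence $d\ge d(K_1)+d(K_2)-2\ge q+3$. For knots this says $m\ge2q+6$.

For the converse put $b=q+1-c$, so that $b\ge\max\{1,c\}$. Consider
\[ (\sigma_1^{a}\,\sigma_2^2\sigma_3^2\cdots\sigma_{b+1}^2\,\sigma_{b+2}^{a'})\,(\sigma_1\,\sigma_2^{k_2}\cdots\sigma_{b+1}^{k_{b+1}}\,\sigma_{b+2}), \]
where all exponents are positive and exactly $c$ of the $k_i$ exceed $1$. Here all $r_i=2$, and both end columns have $\e_i=-1$. An inner column is double if $k_i>1$, and has $\e_i=0$ if $k_i=1$. So $q(D)=(b+1)-2+c=q$ and $c(D)=c$.

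With $k_i\in\{1,2\}$ we have $m=2b+c+a+a'$, which takes every value $\ge2q-c+4$. With $k_i\in\{1,3\}$ and $a,a'$ even, the braid has the same permutation as $\sigma_1\cdots\sigma_{b+2}$, so it closes to a knot. Then $m=2b+2c+a+a'$ takes every even value $\ge2q+6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:knot}]
By Theorem \ref{thm:main}, $h_{1,g-2}-(2g-2)p$ is the sum of $q(J)+1+c(J)$ over the prime factors $J$ other than the $T_{2,k}$. By Theorem \ref{thm:range}, for a factor of genus $g_J$ this term takes exactly the values $1,\dots,\lfloor3(g_J-2)/2\rfloor$. If there is at least one such factor, then $\sum_J(g_J-2)\le g-p-1$, which gives the bound. All values are attained by summing $p-1$ trefoils with a prime knot of genus $g-p+1$.
\end{proof}

\section*{Appendix: Two-bridge links and rational tangles}

The two lemmas here do not depend on Theorems \ref{thm:main}--\ref{thm:diagram}.

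\begin{lemma}\label{lem:bridge}
If the term of highest $z$-degree in the HOMFLY polynomial of an oriented two-bridge link is $\pm(vz)^k$ with $k\ge1$, then the link is $T_{2,k+1}$.
\end{lemma}

\begin{proof}
The link bounds a linear plumbing of unknotted annuli with $a_1,\dots,a_r\ne0$ full twists, where $a_j=1$ is the positive Hopf band. Applying the skein relation to the first annulus and inducting (compare \cite{LM}), the highest term is
\[ z^r\prod_{j=1}^r\frac{v-v^{2a_j+1}}{1-v^2}. \]
This is a monomial only if every $a_j=\pm1$, and the factors are then $v$ and $-v^{-1}$ respectively. So $r=k$ and all $a_j=1$.
\end{proof}

\begin{lemma}\label{lem:rational}
Suppose that the boundary of a rational tangle $A$ in $(S^3,K)$ is the union of two belt disks along their common boundary. Then $A$ is a $2$-braid between the disks, so the disks are parallel.
\end{lemma}

\begin{proof}
Let $B$ be the complementary tangle. Both $A$ and $B$ have two strands entering through one disk and two leaving through the other, and $K$ is the closure of the product $AB$.

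Modulo the skein relation, every such tangle $T$ is a unique linear combination of $1$ and $\sigma=\sigma_1$ over $\Z[v^{\pm1},z^{\pm1}]$, with $\sigma^2=v^2+vz\sigma$. Put $z=u-u^{-1}$. The substitutions $\sigma\mapsto vu$ and $\sigma\mapsto-vu^{-1}$ define multiplicative invariants $f_+$ and $f_-$. Checking on $1$ and $\sigma$ gives
\begin{equation}\label{eq:trace}
P_{\widehat T}=W_+f_+(T)+W_-f_-(T),\qquad W_\pm=\frac{v^{-1}u^{\pm1}-vu^{\mp1}}{u^2-u^{-2}}.
\end{equation}
At $v=u^{-1}$ the constant $1$ satisfies the skein relation, so $f_+(T)$ specializes to $1$. Expand all expressions as Laurent series in $u^{-1}$. The specialization shows that $f_+(T)\ne0$ and
\begin{equation}\label{eq:deg}
\min\deg_v f_+(T)\le\max\deg_u f_+(T).
\end{equation}

Let $\mathcal G$ be the multiplicative group of series $(vu)^k(1+u^{-1}\phi)$ with $k\in\Z$ and $\phi\in\Z[v][[u^{-1}]]$. It contains $W_+$. By \eqref{eq:top} and \eqref{eq:expand}, it also contains the HOMFLY polynomial of every non-split positive braid link.

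By hypothesis the closure $K_N$ of $AB\Theta^N$ is such a link for all $N$. Here $\Theta$ is either $\sigma^2$ or the ring around two strands, obtained from $\sigma_2\sigma_1^2\sigma_2$ by closing the third strand. Using $\sigma_2\sigma_1^2\sigma_2=v^2\sigma_2^2+vz\sigma_1\sigma_2\sigma_1$, we find respectively
\[ f_\pm(\Theta)=v^2u^{\pm2}\qquad\text{or}\qquad f_\pm(\Theta)=v^3\bigl(zu^{\pm2}+z+(1-v^2)z^{-1}\bigr). \]
In both cases $f_+(\Theta)$ lies in $\mathcal G$ and has larger $u$-degree than $f_-(\Theta)$. By \eqref{eq:trace}, the elements $P_{K_N}/(W_+f_+(\Theta)^N)$ of $\mathcal G$ converge $u^{-1}$-adically to $f_+(A)f_+(B)$. This limit is non-zero, so it lies in $\mathcal G$.

Both degrees in \eqref{eq:deg} are additive, and they agree on $\mathcal G$. Hence equality holds in \eqref{eq:deg} for both $A$ and $B$. The leading $u$-coefficients of $f_+(A)$ and $f_+(B)$ multiply to the lowest power of $v$ in the product. So each is, up to sign, the lowest power of $v$ in its own factor. Thus $f_+(A)$ has leading term $\pm(vu)^k$ for some $k$.

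By \eqref{eq:trace}, for large $N$ the HOMFLY polynomial of the two-bridge link $\widehat{A\sigma^N}$ has highest term $\pm(vz)^{k+N-1}$. By Lemma \ref{lem:bridge} this link is $T_{2,k+N}$, with determinant $k+N$. On the other hand, let $a/b$ be the fraction of $A$, in coordinates where $\sigma^N$ has fraction $N$. Then the determinant is $|a+Nb|$. Therefore $|b|=1$, and $A$ is a $2$-braid.
\end{proof}

\end{document}
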